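\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The optimal number of single-vector tests]{Sign regularity and variation diminution: the optimal number of single-vector tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhury--Yadav characterized the strictly sign regular (SSR) matrices of a given sign pattern by testing variation diminution at one vector for each contiguous square submatrix. For $n\times n$ matrices this is about $n^3/3$ tests. We show that $n(n+1)/2$ tests suffice for every sign pattern, and that no smaller family does. More generally, the least number of tests for $m\times n$ matrices is exactly $mn-\binom n2$ if $m\geq n$, and has order $mn$ if $m<n$.

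We also extend the initial-minor criterion of Gasca--Pe\~na from total positivity to all sign patterns: $mn$ minors characterize and parametrize the SSR matrices, and fewer polynomial inequalities cannot. Finally, sign regularity of a matrix of rank $r$ is decided by at most $r(m+n-r)$ tests, selected according to its vanishing minors.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $m,n\geq1$, put $p:=\min\{m,n\}$, and let $\epsilon=(\epsilon_1,\ldots,\epsilon_p)\in\{\pm1\}^p$. A real $m\times n$ matrix is \textit{strictly sign regular with sign pattern $\epsilon$}, or SSR$(\epsilon)$, if its $k\times k$ minors have sign $\epsilon_k$ for all $k\leq p$. It is \textit{sign regular}, or SR$(\epsilon)$, if this holds for its non-zero minors. The pattern $(1,\ldots,1)$ gives the \textit{totally positive} (TP) and the \textit{totally non-negative} matrices.

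Multiplication by a sign regular matrix does not increase the number of sign changes of a vector. This \textit{variation diminishing} property was proved by Schoenberg \cite{S30} in 1930, and converses are due to Motzkin \cite{Mot36}, Gantmacher--Krein \cite{GK50}, and Brown--Johnstone--MacGibbon \cite{BJM81}. These results test all vectors. Choudhury \cite{C22} showed that one vector for each contiguous square submatrix detects total positivity, and Choudhury--Yadav \cite[Theorems B and C]{CY} extended this to every sign pattern. For $n\times n$ matrices, their criteria use $n(n+1)(2n+1)/6$ tests in the strict case and $\binom{2n}{n}-1$ in the non-strict case. In this article we ask how many tests are needed.

\begin{defn}\label{def}
Set $\epsilon_0:=1$ and $\epsilon_{p+1}:=1$. Submatrices inherit the sequence $\epsilon$.
\begin{enumerate}
\item $S^-(\mathbf x)$ counts the sign changes in $\mathbf x\in\mathbb R^k$ once zeros are deleted. $S^+(\mathbf x)$ is the largest count obtainable by giving signs to the zeros. By convention $S^-(\mathbf 0)=0$ and $S^+(\mathbf 0)=k$. The unit vectors are $\mathbf e^1,\ldots,\mathbf e^k$.

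\item Write $[a,b]:=\{a,\ldots,b\}$ and $[b]:=[1,b]$. The submatrix of $A$ with rows $I$ and columns $J$ is $A_{I,J}$. If $|I|=|J|=k$, its \textit{signed minor} is $\Delta(I,J):=\epsilon_k\det A_{I,J}$, with $\Delta(\emptyset,\emptyset):=1$.

\item A \textit{$k$-block} is a $k\times k$ submatrix with consecutive rows and consecutive columns. The \textit{sign} of a block is the sign of its signed minor.

\item The \textit{$k$-critical corners} of a matrix are its top right and bottom left corners if $\epsilon_{k-1}=\epsilon_{k+1}$, and the other two corners otherwise. Thus each of the four sides has exactly one $k$-critical corner.

\item A \textit{test} is a triple $(I,J,\boldsymbol\alpha)$ with $|I|=|J|=k$ and $\mathbf 0\neq\boldsymbol\alpha\in[0,\infty)^k$. Put
\[
B:=A_{I,J},\qquad \mathbf v:=(\alpha_1,-\alpha_2,\ldots,(-1)^{k-1}\alpha_k)^T,\qquad \mathbf x:=\adj(B)\mathbf v,
\]
where $\adj(B)=1$ if $k=1$. Then $A$ \textit{passes} the test if $S^+(B\mathbf x)\leq S^-(\mathbf x)$ and, when both sides equal $s$, the first (last) entry of $B\mathbf x$ has $\epsilon_s\epsilon_{s+1}$ times the sign of the first (last) non-zero entry of $\mathbf x$. Here a zero entry of $B\mathbf x$ takes the sign used in computing $S^+(B\mathbf x)$.

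\item If all $\alpha_i>0$, then $A$ \textit{weakly passes} the test if $S^-(B\mathbf x)\leq S^-(\mathbf x)$ and, when equality holds and $B\mathbf x\ne\mathbf 0$, the same sign rule holds for the first (last) non-zero entries.
\end{enumerate}
\end{defn}

The tests in (5) and (6) are those of \cite{CY}. Call a family of tests \textit{complete} if the $m\times n$ matrices passing all of them are exactly the SSR$(\epsilon)$ matrices. A family may use non-contiguous submatrices, and may use a submatrix more than once. Let $\tau(m,n,\epsilon)$ be the least size of a complete family. Our main result computes it for all square and tall matrices.

\begin{utheorem}\label{A}
For every sign pattern $\epsilon$,
\[
\tau(m,n,\epsilon)=mn-\binom n2\qquad\text{if } m\geq n.
\]
In particular $\tau(n,n,\epsilon)=n(n+1)/2$. If $m<n$, then
\[
\max\left\{\frac{m(m+1)}2,\ \frac{mn}{22}\right\}\leq\tau(m,n,\epsilon)\leq\frac{(m+1)n}{2}.
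\]
All the upper bounds come from explicit tests on blocks.
\end{utheorem}

The tests in Theorem \ref{A} use particular vectors $\boldsymbol\alpha$, whereas \cite{CY} allows any. Our second result keeps this freedom with $mn$ tests. Call a $k$-block \textit{basic} if it meets the first column, or if it meets the first row and $\epsilon_{k-1}=\epsilon_{k+1}$, or if it meets the last row and $\epsilon_{k-1}\neq\epsilon_{k+1}$. There are $\sum_{k=1}^p(m+n-2k+1)=mn$ basic blocks.

\begin{utheorem}\label{B}
Choose one test, with arbitrary $\boldsymbol\alpha$, on each basic block. For $A\in\mathbb R^{m\times n}$ the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is SSR$(\epsilon)$.
\item[(2)] $A$ passes these $mn$ tests.
\item[(3)] The signed minors of the $mn$ basic blocks are positive.
\end{itemize}
These signed minors give a homeomorphism, with rational inverse, from the set of SSR$(\epsilon)$ matrices onto $(0,\infty)^{mn}$. Moreover, this set cannot be defined by fewer than $mn$ strict polynomial inequalities in the entries.
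\end{utheorem}

\begin{rem}
For TP matrices, (1)$\iff$(3) is the initial-minor criterion of Gasca--Pe\~na \cite{GP92}. The parametrization and the need for $mn$ minors are also known in that case \cite{FZ00,LL}. Reduced criteria exist for some other special patterns (see e.g.\ \cite{AG}), and elimination algorithms for arbitrary patterns are given in \cite{GP94,CP08}. For arbitrary $\epsilon$, the smallest earlier list of minors that we know of is Karlin's list of all contiguous ones.
\end{rem}

Our last result treats the non-strict case. Here no fixed list can improve on the list of all square submatrices used in \cite{CY}, but a list adapted to the vanishing minors does.

\begin{utheorem}\label{C}
Let $A\in\mathbb R^{m\times n}$ have rank $r$. There is an explicit list of at most $r(m+n-r)$ non-singular submatrices, whose positions depend only on $\epsilon$ and on which minors of $A$ vanish, with the following property. If one test with arbitrary $\alpha_i>0$ is chosen on each member, then the following are equivalent.
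\begin{itemize}
\item[(1)] $A$ is SR$(\epsilon)$.
\item[(2)] $A$ weakly passes these tests.
\item[(3)] The signed minors of the listed submatrices are positive.
\end{itemize}
In contrast, a family of tests that is independent of $A$, and is weakly passed exactly by the SR$(\epsilon)$ matrices, must use every square submatrix.
\end{utheorem}

The closest predecessor of Theorem \ref{C} is the theorem of Launois--Lenagan \cite{LL}, that membership in a given cell of totally non-negative matrices is decided by $mn$ minors.

\section{The Proofs}

We use two classical results; see \cite[Chapter 2]{pinkus} for the first.

\begin{theorem}[Fekete \cite{FP12}]\label{Fekete}
Let $X\in\mathbb R^{m\times k}$ with $m\geq k$. Suppose the minors of order $k-1$ in the first $k-1$ columns are positive, as are the minors of order $k$ with consecutive rows. Then all minors of order $k$ are positive.
\end{theorem}

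\begin{theorem}[Karlin \cite{K68}]\label{Karlin}
If all blocks of order at most $k$ in a matrix are positive, then so are all its signed minors of order at most $k$.
\end{theorem}

We first express a test in terms of minors.

\begin{lemma}\label{test}
Let $I=\{i_1<\cdots<i_k\}$. Then $A$ passes $(I,J,\boldsymbol\alpha)$ if and only if
\begin{equation}\label{pass}
\Delta(I,J)\sum_{s=1}^k\alpha_s\,\Delta(I\setminus i_s,\,J\setminus j)>0\qquad\text{for all } j\in J.
\end{equation}
If all $\alpha_s>0$, then $A$ weakly passes if and only if $\Delta(I,J)=0$ or \eqref{pass} holds.
\end{lemma}

\begin{proof}
We have $B\mathbf x=(\det B)\mathbf v$. Also $x_l$ is $(-1)^{l-1}\epsilon_{k-1}$ times the sum in \eqref{pass}, with $j$ the $l$th element of $J$. If $\det B=0$, then $B\mathbf x=\mathbf 0$, so $A$ weakly passes but does not pass.

Otherwise $S^+(B\mathbf x)=k-1$, and the alternating signs of $B\mathbf x$ begin with the sign of $\det B$. So passing means that $\mathbf x$ strictly alternates and that $\epsilon_{k-1}x_1$ has the sign of $\epsilon_k\det B$. This is \eqref{pass}. If all $\alpha_s>0$, then $S^-(B\mathbf x)=k-1$ too, and weakly passing means the same.
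\end{proof}

In particular, SSR$(\epsilon)$ matrices pass every test.

Next consider a $(k+1)$-block with signed minor $W$. Let $E$ be the signed minor of its central $(k-1)$-block. Let $Z,Z'$ be those of the $k$-blocks in its $k$-critical corners, and $R,C$ those in its other two corners. Since $WE$ is $\epsilon_{k-1}\epsilon_{k+1}$ times the product of the corresponding determinants, the Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
RC=ZZ'+WE
\end{equation}
for every sign pattern. Propagating positivity through this identity is standard for TP matrices \cite{FZ00}. For other patterns, the direction of propagation must depend on $k$. By a \textit{border line} we mean a first or last row or column.

\begin{lemma}\label{walk}
Let $\ell$ be a border line of a matrix with more than $k$ rows and more than $k$ columns, and let $\sigma\in\{0,\pm1\}$. Suppose that
\begin{itemize}
\item[(i)] the blocks of orders $k-1$ and $k$ not meeting $\ell$ are positive;
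\item[(ii)] each $(k+1)$-block meeting $\ell$ has sign $\sigma$ or $0$;
\item[(iii)] the $k$-block in the $k$-critical corner on $\ell$ has sign $\sigma$.
\end{itemize}
Then every $k$-block meeting $\ell$ has sign $\sigma$.
\end{lemma}

\begin{proof}
Move along $\ell$, starting from its $k$-critical corner. Two successive $k$-blocks meeting $\ell$ lie in a $(k+1)$-block, and in \eqref{DJ} we may call the earlier one $Z$ and the later one $R$. Then $Z',C,E>0$ by (i). So if $Z$ has sign $\sigma$, then so does $R$, by (ii).
\end{proof}

\begin{cor}\label{line}
Let $M$ be an $a\times b$ matrix and $q:=\min\{a,b\}$. Suppose that deleting a border line $\ell$ leaves an SSR$(\epsilon)$ or empty matrix. Suppose also that all $q$-blocks meeting $\ell$ have sign $\sigma$, as does the $k$-block in the $k$-critical corner on $\ell$ for each $k<q$. If $\sigma=1$, then $M$ is SSR$(\epsilon)$. If $\sigma=0$, then $\ell$ is zero.
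\end{cor}

\begin{proof}
By Lemma \ref{walk} for $k=q-1,\ldots,1$, all blocks meeting $\ell$ have sign $\sigma$. If $\sigma=1$, apply Theorem \ref{Karlin}.
\end{proof}

Treating the minors along a new line in decreasing order of size is also the method used in \cite{CY2} to construct SSR matrices. To prove Theorem \ref{A} we add four lines at once, so that one test can serve both a new row and a new column.

\begin{proof}[Proof of the upper bounds in Theorem \ref{A}]
First let $m\leq n$. We define a family $\mathcal T(m,n)$ recursively. It is empty if $m=0$, and consists of a test on each entry if $m=1$. For $m\geq2$, let $A^\circ$ be $A$ without its four border lines. Take the family $\mathcal T(m-2,n-2)$ on $A^\circ$, and add tests on:
\begin{itemize}
\item[(a)] every $m$-block, with $\boldsymbol\alpha=\mathbf e^m$;
\item[(b)] the $(k+1)$-block in each $k$-critical corner of $A$, for $1\leq k\leq m-1$, with $\boldsymbol\alpha=\mathbf e^{k+1}$ at the top corner and $\boldsymbol\alpha=\mathbf e^1$ at the bottom corner;
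\item[(c)] the entry $a_{11}$.
\end{itemize}
The top test in (b) for $k=m-1$ already occurs in (a). So we have added $(n-m+1)+(2m-3)+1=m+n-1$ tests. By induction, $\mathcal T(m,n)$ has $m(n+1)/2$ members if $m$ is even and $(m+1)n/2$ if $m$ is odd. Both numbers are at most $(m+1)n/2$.

Suppose $A$ passes these tests. We show by induction that $A$ is SSR$(\epsilon)$. This is clear for $m=1$, so let $m\geq2$ and assume $A^\circ$ is SSR$(\epsilon)$ or empty. By Lemma \ref{test}, a test in (a) or (b) has the following consequence.
\begin{itemize}
\item[($*$)] The tested $(k+1)$-block has the same non-zero sign as its two upper $k$-blocks if $\boldsymbol\alpha=\mathbf e^{k+1}$, and as its two lower $k$-blocks if $\boldsymbol\alpha=\mathbf e^1$.
\end{itemize}

\noindent\textbf{Step 1: rows $2,\ldots,m-1$.} Let $1\leq k\leq m-2$, and apply \eqref{DJ} to either $(k+1)$-block in (b). Let $Z$ be the $k$-block in the corner of $A$, let $R$ be its horizontal neighbour, and let $C$ be its vertical neighbour. Then $Z'$ and $E$ come from $A^\circ$ and are positive. By ($*$), the numbers $Z,R,W$ have a common non-zero sign. Whatever this sign is,
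\[
C=\frac{ZZ'+WE}{R}>0.
\]
Now adjoin to $A^\circ$ the adjacent part of the last column of $A$. The $k$-block in the right-hand $k$-critical corner of the resulting matrix is one of the blocks $C$. For $k=m-2$ it is the only $k$-block meeting the new column. So this matrix is SSR$(\epsilon)$ by Corollary \ref{line}, and the same holds on the left. No block of order at most $m-2$ meets both outer columns. Hence rows $2,\ldots,m-1$ of $A$ form an SSR$(\epsilon)$ matrix, by Theorem \ref{Karlin}.

\smallskip
\noindent\textbf{Step 2: the first row.} Successive $m$-blocks share an upper $(m-1)$-block. So by (a) and ($*$), all blocks of orders $m$ and $m-1$ meeting the first row have one sign $\sigma\neq0$.

Let $k\leq m-2$, and suppose the $(k+1)$-blocks meeting the first row have sign $\sigma$. By (b) and ($*$), so does the $k$-block in the top $k$-critical corner. By Step 1 and Lemma \ref{walk}, applied to the first $m-1$ rows, so do all $k$-blocks meeting the first row. Thus every block meeting the first row has sign $\sigma$, and (c) gives $\sigma=1$.

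\smallskip
\noindent\textbf{Step 3: the last row.} All $m$-blocks, and all blocks not meeting the last row, are now known to be positive. Take $k=m-1,\ldots,1$ in turn. By (b) and ($*$), the $k$-block in the bottom $k$-critical corner is positive. By Lemma \ref{walk}, so is every $k$-block meeting the last row. Hence $A$ is SSR$(\epsilon)$ by Theorem \ref{Karlin}.

\smallskip
Finally let $m>n$. Apply $\mathcal T(n,n)$ to the first $n$ rows. For each $i\in[n+1,m]$ and $k\in[n]$, test the $k$-block in the bottom $k$-critical corner of the first $i$ rows, with $\boldsymbol\alpha=\mathbf e^k$. If the first $i-1$ rows form an SSR$(\epsilon)$ matrix, then \eqref{pass} makes these blocks positive, and Corollary \ref{line} adds row $i$. This complete family has $n(n+1)/2+n(m-n)=mn-\binom n2$ members.
\end{proof}

\begin{rem}
For $m=n=3$ and $\epsilon=(1,1,-1)$, the six tests are on $a_{11}$, on $a_{22}$, on the top right and bottom left $2$-blocks, and twice on $A$. The criterion of \cite{CY} uses fourteen.
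\end{rem}

The lower bounds need two more lemmas. The first is the known fact that an orthant in $\mathbb R^d$ needs $d$ inequalities, from the Br\"ocker--Scheiderer theory of the stability index (see \cite{BCR}). We prove the form that we use.

\begin{lemma}\label{orthant}
Let $g_1,\ldots,g_N,h$ be non-zero real Laurent polynomials in $d>N$ variables, with each $g_s\geq0$ on $(0,\infty)^d$. Then there is $\mathbf u\in(\mathbb R\setminus\{0\})^d$ with a negative coordinate, such that $h(\mathbf u)\neq0$ and $g_s(\mathbf u)>0$ for all $s$.
\end{lemma}

\begin{proof}
Choose $\mathbf w\in\mathbb R^d$ with rationally independent coordinates. Let $c_s\mathbf u^{\mathbf a_s}$ be the unique term of $g_s$ maximizing $\langle\mathbf a_s,\mathbf w\rangle$. It dominates the other terms along each curve $u_i=\pm\lambda^{w_i}$ as $\lambda\to\infty$, and $h$ likewise has a dominant term. Taking all signs positive shows that $c_s>0$. Since $N<d$, there is a non-zero $\mathbf b\in\{0,1\}^d$ with every $\langle\mathbf a_s,\mathbf b\rangle$ even. Take $u_i=(-1)^{b_i}\lambda^{w_i}$ with $\lambda$ large.
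\end{proof}

For $X\in\mathbb R^{m\times p}$ and $|I|=k\leq p$, write $f_I(X):=\det X_{I,[k]}$, with $f_\emptyset:=1$.

\begin{lemma}\label{coords}
Attach a variable $u_I$ to each of the $d:=mp-\binom p2$ intervals $I\subseteq[m]$ with $1\leq|I|\leq p$. There is an $m\times p$ matrix $X(\mathbf u)$ of Laurent polynomials with $f_I(X(\mathbf u))=u_I$ for these intervals. If all $u_I>0$, then $f_I(X(\mathbf u))>0$ for every $I\subseteq[m]$ with $|I|\leq p$.
\end{lemma}

\begin{proof}
Put $x_{ik}=0$ for $i<k$, and $u_\emptyset=1$. Determine the other entries column by column, from the top down. The equation for $I=[i-k+1,i]$ says that $u_I$ equals $x_{ik}\,u_{I\setminus i}$ plus a polynomial in earlier entries, and this defines $x_{ik}$. The last assertion follows from Theorem \ref{Fekete} by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{A}]
A test of order $k$ imposes $k$ inequalities. We restrict to matrices on which they collapse to one. Let $X\in\mathbb R^{m\times p}$ and $Y\in\mathbb R^{p\times n}$, write $y_J:=f_J(Y^T)$, and put
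\[
A_t:=X\,\diag(\epsilon_0\epsilon_1,\ \epsilon_1\epsilon_2t,\ \ldots,\ \epsilon_{p-1}\epsilon_pt^{p-1})\,Y.
\]
By the Cauchy--Binet formula, the signed minors of $A_t$ of order $k$ satisfy
\begin{equation}\label{graded}
\Delta(I,J)=t^{\binom k2}\big(f_I(X)\,y_J+O(t)\big)\qquad(t\to0^+).
\end{equation}
So for small $t>0$, the matrix $A_t$ is not SSR$(\epsilon)$ if some $f_I(X)y_J<0$. On the other hand, by Lemma \ref{test} it passes $(I,J,\boldsymbol\alpha)$ if
\begin{equation}\label{split}
f_I(X)\sum_s\alpha_sf_{I\setminus i_s}(X)>0\qquad\text{and}\qquad y_J\,y_{J\setminus j}>0\ \text{ for all } j\in J.
\end{equation}

Take $Y$ to be TP and $X=X(\mathbf u)$. The second condition in \eqref{split} always holds. The first says that a certain Laurent polynomial in $\mathbf u$ is positive, and this is true on $(0,\infty)^d$ by Lemma \ref{coords}. Given fewer than $d$ tests, Lemma \ref{orthant} provides a $\mathbf u$ that satisfies all these conditions and has some $u_I<0$. For small $t$, the matrix $A_t$ then passes all the tests and is not SSR$(\epsilon)$. Hence
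\[
\tau(m,n,\epsilon)\geq mp-\binom p2.
\]
This settles the case $m\geq n$, and gives $\tau\geq m(m+1)/2$ for $m<n$.

It remains to prove $\tau\geq mn/22$ for $m<n$. By the bound just proved, we may assume $n>11m$. Consider the disjoint groups of columns
\[
G=[gm+1,(g+1)m],\qquad 1\leq g\leq\lfloor n/m\rfloor-1.
\]
If $J\subseteq[n]$ has $a$ elements to the left of $G$ and $b$ elements in $G$, put $H_G(J):=[a+1,a+b]$.

Fix a group $G$ and a non-empty interval $H\subseteq[m]$. We construct $Y\in\mathbb R^{m\times n}$ such that, for $|J|\leq m$,
\begin{equation}\label{flip}
y_J<0\ \text{ if } H_G(J)=H,\qquad y_J>0\ \text{ otherwise}.
\end{equation}
Apply Lemma \ref{coords} and \eqref{graded} in size $m\times m$, with the pattern $(1,\ldots,1)$, a TP right factor, $u_H=-1$, and all other variables equal to $1$. This gives an $m\times m$ matrix $T$ whose minors on an interval of rows $H'$ are all negative if $H'=H$, and all positive otherwise.

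Put $T$ in the columns $G$ of $Y$. Let the $(i,j)$ entry of $Y$ be $(\delta j)^{i-1}$ for $j$ to the left of $G$, and $(j/\delta)^{i-1}$ for $j$ to the right. Expand $y_J$ by Laplace's rule along these three sets of columns. As $\delta\to0^+$, the unique dominant term assigns the first $a$ rows to the left columns, the next $b$ rows to $G$, and the remaining rows to the right columns. This term is a product of two positive Vandermonde determinants and a minor of $T$ on the rows $H_G(J)$, empty determinants being $1$. So \eqref{flip} holds for small $\delta$.

Use this $Y$ together with a TP matrix $X$. At least $m$ columns lie to the left of $G$, so some $y_J$ is negative, and $A_t$ is not SSR$(\epsilon)$ for small $t$. By \eqref{split} and \eqref{flip}, a complete family must contain a test $(I,J,\boldsymbol\alpha)$ for which $H$ equals $H_G(J)$ or some $H_G(J\setminus j)$. Assign the pair $(G,H)$, with weight $|H|$, to such a test.

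For given $J$ and $G$, the only possibilities for $H$ are $[a+1,a+b]$, $[a,a+b-1]$ and $[a+1,a+b-1]$. Each has at most $|J\cap G|$ elements. So a test receives total weight at most $3|J|\leq3m$. Each group contributes weight $\sum_{b=1}^m b(m-b+1)\geq m^3/6$. Since $n>11m$,
\[
\tau(m,n,\epsilon)\geq\Big(\frac nm-2\Big)\frac{m^2}{18}\geq\frac{mn}{22}.\qedhere
\]
\end{proof}

From now on, $A^{(j)}$ denotes the matrix formed by the first $j$ columns of $A$.

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (1) implies (3), and it implies (2) by Lemma \ref{test}. Conversely, assume (2) or (3). We show by induction on $j$ that $A^{(j)}$ is SSR$(\epsilon)$.

Put $q:=\min\{m,j\}$. Exactly $m$ basic blocks end in column $j$. They are all the $q$-blocks ending there, together with the $k$-block in the right-hand $k$-critical corner of $A^{(j)}$ for each $k<q$. Under (3) they are positive. Under (2), apply \eqref{pass} with column $j$ deleted. The sum then involves only signed minors of $A^{(j-1)}$, so it is positive, and again the blocks are positive. Corollary \ref{line} completes the induction.

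Next, if $A^{(j-1)}$ is SSR$(\epsilon)$ or empty, the signed minors of these $m$ blocks are linear forms in column $j$. They are linearly independent, by Corollary \ref{line} with $\sigma=0$. So any positive values of them determine column $j$ uniquely, by Cramer's rule, and make $A^{(j)}$ SSR$(\epsilon)$. Thus the map $\Phi$ sending a matrix to its basic signed minors is a bijection from the SSR$(\epsilon)$ matrices onto $(0,\infty)^{mn}$. Its inverse $\Psi$ is rational and continuous.

Finally, let $g_1,\ldots,g_N$, with $N<mn$, be polynomials that are positive on all SSR$(\epsilon)$ matrices. Let $h$ be a common denominator of the entries of $\Psi$. For large $e$, each $h^{2e}\cdot(g_s\circ\Psi)$ is a non-zero polynomial that is non-negative on $(0,\infty)^{mn}$. Lemma \ref{orthant} gives $\mathbf u$ with a negative coordinate, such that $h(\mathbf u)\neq0$ and all $g_s(\Psi(\mathbf u))>0$. Since $\Phi\circ\Psi$ is the identity as a rational map, $\Psi(\mathbf u)$ has a negative signed minor. So the inequalities $g_s>0$ do not define the set of SSR$(\epsilon)$ matrices.
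\end{proof}

\subsection{Tests for Sign Regular Matrices}

We finish with Theorem \ref{C}. Following Gantmacher--Krein \cite{GK50}, we smooth $A$ by Gaussian kernels. We then record which minor of $A$ governs the sign of each smoothed minor.

For $k$-element sets $I,K\subseteq[m]$ and $J,L\subseteq[n]$, regarded as increasing vectors with the Euclidean norm, put
\[
w(I,J;K,L):=\|I-K\|^2+\|J-L\|^2+\sum_{a\in K}2^{-a}+\sum_{b\in L}2^{-m-b}.
\]
The last two sums total less than $1$ and determine $(K,L)$. So for fixed $(I,J)$ these weights are distinct, and the least is attained at $(K,L)=(I,J)$.

Let $r_j$ be the rank of $A^{(j)}$, with $r_0=0$. For each non-zero column $j$, \textit{select} the following blocks:
\begin{itemize}
\item the $k$-block in the right-hand $k$-critical corner of $A^{(j)}$, for each $k\leq r_j$;
\item all $r_j$-blocks ending in column $j$, if $r_j>r_{j-1}$.
\end{itemize}
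Replace each selected block $A_{I,J}$ by the non-singular submatrix $A_{K,L}$ of the same order, with $\max L=j$, that minimizes $w(I,J;K,L)$. One exists, since column $j$ extends to a set of $r_j$ independent columns of $A^{(j)}$. These replacements form the list in Theorem \ref{C}. Their positions depend only on $\epsilon$ and on which minors vanish, and their number is at most
\[
\sum_{j=1}^n\min\{j,r\}+\sum_{k=1}^r(m-k)=r(m+n-r).
\]

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (1) implies (3). It implies (2) by Lemma \ref{test}, since the adjugate of a non-singular matrix has no zero row.

Assume (2) or (3), and suppose inductively that $A^{(j-1)}$ is SR$(\epsilon)$ or empty. We show that $A^{(j)}$ is SR$(\epsilon)$, and may assume that column $j$ is non-zero. The listed submatrices ending in column $j$ have positive signed minors. Under (2), this follows from \eqref{pass} with column $j$ deleted, because the sum there is non-negative.

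For $t>0$, define $P\in\mathbb R^{m\times m}$ and $Q\in\mathbb R^{j\times j}$ by
\[
P_{ab}:=t^{(a-b)^2+2^{-b}},\qquad
Q_{ab}:=\begin{cases}t^{(a-b)^2+2^{-m-a}}&\text{if } a,b<j\text{ or }a=b=j,\\ 0&\text{otherwise,}\end{cases}
\]
and put $M:=PA^{(j)}Q$. The increasing matching of two sets of $k$ integers is the unique matching that minimizes the sum of squared differences. Hence
\[
\det P_{I,K}\,\det Q_{L,J}=t^{w(I,J;K,L)}(1+O(t))
\]
if $j$ lies in both or neither of $J,L$. Otherwise this product is zero.

Fix $t$ sufficiently small. By the Cauchy--Binet formula, $\det M_{I,J}$ has the sign of the non-zero minor $\det A_{K,L}$ of least weight, among those with $L\subseteq[j]$ and $j$ in both or neither of $J,L$. If there is no such minor, it vanishes. In particular, each non-zero minor of $A^{(j)}$ has the sign of the corresponding minor of $M$. So it suffices to show that $M$ is SR$(\epsilon)$.

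Write $\rho:=r_j$ and $\rho':=r_{j-1}$. By the preceding paragraph:
\begin{itemize}
\item the signed minors of $M$ avoiding column $j$ are positive in orders up to $\rho'$, and zero in higher orders;
\item all minors of $M$ of order greater than $\rho$ vanish;
\item the blocks of $M$ in the positions selected for column $j$ are positive.
\end{itemize}
All $\rho$-blocks of $M$ meeting column $j$ are positive. Indeed, if $\rho>\rho'$ or $\rho=m$, they are all selected. Otherwise $\rho=\rho'<\min\{m,j\}$, and Lemma \ref{walk} applies with $k=\rho$. Now Lemma \ref{walk} for $k=\rho-1,\ldots,1$ shows that the smaller blocks meeting column $j$ are positive too. By Theorem \ref{Karlin}, all signed minors of $M$ of order at most $\rho'$ are positive. If $\rho=\rho'$, we are done.

Suppose $\rho=\rho'+1$, and let $J_0:=[j-\rho+1,j]$. By Theorem \ref{Karlin}, the columns $J_0$ of $M$ form an SSR$(\epsilon)$ matrix. Let $J\subseteq[j]$ be any $\rho$-element set containing $j$. The columns $J\setminus j$ and $J_0\setminus j$ are two bases of the span of the first $j-1$ columns of $M$. Their minors of order $\rho'$ have the same sign, so the change of basis has determinant $\mu>0$. Hence $\det M_{I,J}=\mu\det M_{I,J_0}$ has sign $\epsilon_\rho$ for every $I$. Thus $M$ is SR$(\epsilon)$, and the induction is complete.

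For the last assertion, suppose that a fixed family has no test at the position $(I,J)$, of order $k$. By Theorem \ref{B} there is a $k\times k$ matrix that is SSR$(\epsilon_1,\ldots,\epsilon_{k-1},-\epsilon_k)$. Place it in that position, with zeros elsewhere. The result is not SR$(\epsilon)$. Yet each of its other square submatrices is singular or SSR$(\epsilon)$, so it weakly passes every test in the family by Lemma \ref{test}.
\end{proof}

\begin{rem}
We have not determined the exact value of $\tau(m,n,\epsilon)$ for $m<n$. Nor have we determined the least number of submatrices that give a complete family for \textit{every} choice of the vectors $\boldsymbol\alpha$. By Theorems \ref{A} and \ref{B}, both numbers lie between $mn/22$ and $mn$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG} M.~Adm and J.~Garloff, \textit{Intervals of special sign regular matrices}, Linear Multilinear Algebra \textbf{64} (2016).

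\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \textit{Real algebraic geometry}, Springer, 1998.

\bibitem{BJM81} L.D.~Brown, I.M.~Johnstone, and K.B.~MacGibbon, \textit{Variation diminishing transformations: a direct approach to total positivity and its statistical applications}, J. Amer. Statist. Assoc. \textbf{76} (1981), 824--832.

\bibitem{C22} P.N.~Choudhury, \textit{Characterizing total positivity: single vector tests via linear complementarity, sign non-reversal, and variation diminution}, Bull. London Math. Soc. \textbf{54} (2022); arXiv:2103.05624.

\bibitem{CY} P.N.~Choudhury and S.~Yadav, \textit{Sign regular matrices and variation diminution: single-vector tests and characterizations, following Schoenberg, Gantmacher--Krein, and Motzkin}, arXiv:2307.11822.

\bibitem{CY2} P.N.~Choudhury and S.~Yadav, \textit{Constructing strictly sign regular matrices of all sizes and sign patterns}, arXiv:2411.14287.

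\bibitem{CP08} V.~Cort\'es and J.M.~Pe\~na, \textit{A stable test for strict sign regularity}, Math. Comp. \textbf{77} (2008), 2155--2171.

\bibitem{FP12} M.~Fekete and G.~P\'olya, \textit{\"Uber ein Problem von Laguerre}, Rend. Circ. Mat. Palermo \textbf{34} (1912), 89--120.

\bibitem{FZ00} S.~Fomin and A.~Zelevinsky, \textit{Total positivity: tests and parametrizations}, Math. Intelligencer \textbf{22} (2000), 23--33.

\bibitem{GK50} F.R.~Gantmacher and M.G.~Krein, \textit{Oscillation matrices and kernels and small vibrations of mechanical systems}, 1950; revised English edition, AMS Chelsea, 2002.

\bibitem{GP92} M.~Gasca and J.M.~Pe\~na, \textit{Total positivity and Neville elimination}, Linear Algebra Appl. \textbf{165} (1992), 25--44.

\bibitem{GP94} M.~Gasca and J.M.~Pe\~na, \textit{A test for strict sign-regularity}, Linear Algebra Appl. \textbf{197/198} (1994), 133--142.

\bibitem{K68} S.~Karlin, \textit{Total positivity, Vol.~I}, Stanford University Press, 1968.

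\bibitem{LL} S.~Launois and T.H.~Lenagan, \textit{Efficient recognition of totally nonnegative matrix cells}, Found. Comput. Math. \textbf{14} (2014); arXiv:1207.3613.

\bibitem{Mot36} T.S.~Motzkin, \textit{Beitr\"age zur Theorie der linearen Ungleichungen}, dissertation, Basel; Jerusalem, 1936.

\bibitem{pinkus} A.~Pinkus, \textit{Totally positive matrices}, Cambridge University Press, 2010.

\bibitem{S30} I.J.~Schoenberg, \textit{\"Uber variationsvermindernde lineare Transformationen}, Math. Z. \textbf{32} (1930), 321--328.

\end{thebibliography}

\end{document}
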